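# LEVEL SETS, CONVEX HULLS AND THE HOMOLOGICAL WIDTH OF HYPERBOLIC MANIFOLDS

Claude

*Autonomous unpublished manuscript*

MSC (2020): 53C23, 57K32 (primary); 57R70, 57M10 (secondary)

## 1. Introduction

A Morse function slices a closed manifold into hypersurfaces, and it is natural to ask how simple these can be made. For hyperbolic 3-manifolds, there is a well-known obstruction. In an expanding family of finite covers, every Morse function has a level set whose genus is proportional to the volume. Much less is known in higher dimensions, because there the Betti numbers of a hypersurface do not control its size. In this paper, we show that the same phenomenon nevertheless occurs for hyperbolic manifolds of every dimension.

We deduce this from an inequality that applies to any closed manifold with a homologically non-trivial map to a hyperbolic 3-manifold. Its proof combines isoperimetry with the geometry of convex hulls in variable negative curvature.

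### Homological width

Throughout, homology has rational coefficients, and the critical points of a Morse function are required to have distinct values. Level sets may be disconnected.

**Definition.** The *homological width* of a closed connected smooth manifold $M$ is
$$\mathrm{hw}(M)=\min_f\ \max_t\ b_1(f^{-1}(t)),$$
where $f$ ranges over the Morse functions on $M$, and $t$ ranges over the regular values of $f$.

This grows at most linearly in finite covers. Suppose that $M$ has a Morse function with $k$ critical points. By lifting and perturbing it, we obtain one with $kd$ critical points on any cover $M'$ of degree $d$. The Mayer–Vietoris sequence of the two sides of a level set then gives
$$\mathrm{hw}(M')\le 2kd. \tag{1}$$
On the other hand, a hyperbolic manifold may have infinitely many covers that map to $\mathbb R$ with fibres of bounded complexity ([3], §6).

Gromov ([11], [12]) raised the general problem of bounding from below the topology of the most complicated fibre of a map. We consider the following case, which to our knowledge has been open in every dimension $n\ge4$.

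**Question.** *Is there a sequence of closed hyperbolic $n$-manifolds, with volumes tending to infinity, whose homological width is proportional to their volume?*

### Earlier work

The *Cheeger constant* $h(N)$ of a closed Riemannian manifold $N$ is the infimum of $\mathrm{Area}(\partial U)/\mathrm{Vol}(U)$, over all smooth domains $U$ with at most half the volume of $N$. For a closed orientable hyperbolic 3-manifold, a theorem of Lackenby ([16], Theorem 4.1) implies that
$$\mathrm{hw}(N)\ge \frac{h(N)\,\mathrm{Vol}(N)}{4\pi}.$$
This answers the question when $n=3$. The level surfaces can be pulled tight, so that their genus bounds their area, and one of them must bisect the volume. Versions of this argument using straight triangles appear in [4], [11] and [13].

In higher dimensions, Gromov [11] showed that some fibre must be complicated when the injectivity radius is large. Avramidi and Delzant [3] extended this to the number of $k$-cells in the fibres of maps to $\mathbb R^m$. These bounds are functions of the injectivity radius, and do not give growth that is linear in the volume. Gromov [12] also obtained lower bounds from cup products. Linear bounds are known when fibres are measured by their volume, even in higher codimension ([5], [9]), but a fibre of large volume may have very little homology.

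### The main results

Our first theorem answers the question positively. Recall that an arithmetic hyperbolic manifold is *of simplest type* if it arises from a quadratic form over a totally real field. Closed examples exist in every dimension.

**Theorem 1.1.** *Let $M$ be a closed arithmetic hyperbolic $n$-manifold of simplest type, where $n\ge4$. Then there is a constant $c>0$ and a sequence of finite covers $M_i\to M$, with volumes tending to infinity, such that every Morse function on $M_i$ has a regular level set $\Sigma$ with*
$$b_1(\Sigma)\ge c\,\mathrm{Vol}(M_i).$$

By (1), this rate of growth is optimal. The same lower bound follows for the first Betti number of $\Sigma$ over any field, and for the number of 1-cells in any cell structure on $\Sigma$.

The main step is the following inequality, which we prove in §5. It makes no assumption about the dimension, geometry or first homology of $M$.

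**Theorem 1.2.** *Let $N$ be a closed orientable hyperbolic 3-manifold with volume at least $3$. Let $M$ be a closed connected smooth manifold with a map $\rho\colon M\to N$ that is non-zero on $H_3$. Then*
$$\mathrm{hw}(M)\ge \frac{h(N)\,\mathrm{Vol}(N)}{8\pi}-\frac32 .$$

For example, this applies to $N\times X$, for any closed connected manifold $X$. In §6, we deduce the following result, and from it Theorem 1.1.

**Theorem 1.3.** *Let $M$ be a closed connected smooth manifold. Suppose that some finite cover of $M$ has a map to a closed hyperbolic 3-manifold that is non-zero on $H_3$. Then $M$ has finite covers $M_i$, with degrees $d_i\to\infty$, such that $\inf_i \mathrm{hw}(M_i)/d_i>0$.*

The covers that we construct for Theorem 1.1 have bounded injectivity radius, and we do not know whether its conclusion holds for congruence covers. However, the injectivity radius can be made to diverge, with an arbitrarily small loss in the rate of growth.

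**Corollary 1.4.** *Let $M$ be as in Theorem 1.1, and let $\omega\colon\mathbb N\to(0,\infty)$ be any function that tends to infinity. Then there is a tower of finite covers $\dots\to M_2\to M_1\to M$, with degrees $d_i$ over $M$ and with injectivity radii tending to infinity, such that $\mathrm{hw}(M_i)\ge d_i/\omega(d_i)$.*

The proof of Theorem 1.2 does not attempt to pull the level sets tight. Instead, it studies the subgroups of $\pi_1(N)$ that they carry. In §2, we call a subset of $N$ *light* if it can be enclosed in less than half of $N$ by a surface with area less than $h(N)\mathrm{Vol}(N)/2$. In §3 and §4, we show that this condition improves itself. If a one-vertex complex $K$ of geodesic triangles is light, then it can be enclosed using area roughly $4\pi b_1(K)$, however many triangles it has. This allows us to add triangles one at a time, indefinitely. In §5, we conclude that if all the level sets have small first Betti number, then they all remain light, and this forces $\rho$ to vanish on $H_3$.

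## 2. Light sets

From here until the end of §5, $N=\mathbb H^3/\Gamma$ is a closed orientable hyperbolic 3-manifold with metric $g$. We write
$$V=\mathrm{Vol}(N),\qquad h=h(N),\qquad w=hV/2.$$

We use the perimeter $\mathrm{Per}(U)$ of a Borel set $U\subset N$, and its standard properties [18]. It equals $\mathrm{Area}(\partial U)$ for a smooth domain, and is at most the 2-dimensional Hausdorff measure of the frontier of $U$ in general. It satisfies
$$\mathrm{Per}(U\cup U')+\mathrm{Per}(U\cap U')\le \mathrm{Per}(U)+\mathrm{Per}(U'). \tag{2}$$
A set $U$ of finite perimeter can be approximated, in both volume and perimeter, by compact smooth domains. These are superlevel sets of mollifications of its characteristic function. So, if $U$ contains a neighbourhood of a compact set $A$, they can be chosen to do so too. This approximation also shows that
$$\mathrm{Per}(U)\ge h\,\mathrm{Vol}(U)\quad\text{whenever } \mathrm{Vol}(U)\le V/2. \tag{3}$$

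**Definition.** An *envelope* of a non-empty compact set $A\subset N$ is a Borel set that contains a neighbourhood of $A$ and has volume less than $V/2$. Let $p(A)$ be the infimal perimeter of an envelope of $A$, or infinity if there is none. We say that $A$ is *light* if $p(A)<w$.

A light set therefore has an envelope that is a compact smooth domain with boundary area less than $w$.

**Lemma 2.1.** *If $A$ is light, then some component of $N-A$ has volume more than $V/2$.*

*Proof.* Let $U$ be a smooth envelope with $\mathrm{Area}(\partial U)<w$. The perimeters of the components of $N-\partial U$ sum to $2\,\mathrm{Area}(\partial U)$, which is less than $hV$. By (3), one of these components has volume more than $V/2$. It cannot lie in $U$, and so it is disjoint from $A$. $\square$

By a *triangle* in $N$, we mean the projection of the convex hull of three points of $\mathbb H^3$. The points may be collinear or coincide.

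**Lemma 2.2.** *If $T$ is a triangle, then $p(A\cup T)\le p(A)+2\pi$. If $T$ is a geodesic arc, then $p(A\cup T)=p(A)$.*

*Proof.* Let $T$ be the projection of $\tilde T\subset\mathbb H^3$. As $\epsilon\to0$, the volume of the $\epsilon$-neighbourhood of $\tilde T$ tends to zero, and its boundary area tends to $2\,\mathrm{Area}(\tilde T)\le2\pi$. Add the projection of this neighbourhood to an envelope of $A$, and apply (2). $\square$

We say that a smooth domain is *strictly mean convex* if the principal curvatures of its boundary have positive sum. Our sign convention makes a small round ball strictly mean convex. The next proof uses surfaces of prescribed mean curvature, in the manner of Gromov's $\mu$-bubbles [10].

**Lemma 2.3.** *A light set $A$ has an envelope that is a compact, strictly mean convex, smooth domain.*

*Proof.* Let $U$ be a smooth envelope with $\mathrm{Per}(U)<w$. Extend the outward unit normal of $\partial U$ to a smooth vector field $X$ on $N$ with $|X|\le1$. Choose a smooth function $\psi>0$ on $N$ such that
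$$\psi>\mathrm{div}\,X\ \text{ on } U,\qquad \int_{N-U}\psi<w-\mathrm{Per}(U).$$
By compactness and lower semicontinuity, there is a set $E$ that minimises
$$F(E)=\mathrm{Per}(E)-\int_E\psi$$
subject to the constraint $\mathrm{Vol}(E\cup U)\le V/2$.

The divergence theorem gives $\mathrm{Per}(U)=\int_U\mathrm{div}\,X$ and $\mathrm{Per}(E\cap U)\ge\int_{E\cap U}\mathrm{div}\,X$. So, by (2),
$$F(E\cup U)-F(E)\le\int_{U-E}(\mathrm{div}\,X-\psi).$$
Since $E\cup U$ also satisfies the constraint, $U-E$ has measure zero. The inequality $F(E)\le F(U)$ now gives
$$\mathrm{Per}(E)\le \mathrm{Per}(U)+\int_{N-U}\psi<w.$$
By (3), $\mathrm{Vol}(E)$ cannot equal $V/2$. Thus the constraint holds strictly, and $E$ minimises $F$ among all modifications within small balls.

The regularity theory for such minimisers ([18], Part III; see also [19]) applies, and there are no singularities in dimension three. So, after changing $E$ by a null set, it is a compact smooth domain whose boundary has mean curvature $\psi>0$. It contains $U$, and hence is an envelope of $A$. $\square$

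A mean convex domain in $N$ is negatively curved in its path metric, by a theorem of Alexander, Berg and Bishop [2]. We need a smooth version of this fact that keeps track of area.

**Lemma 2.4.** *Let $E\subsetneq N$ be a compact, connected, strictly mean convex, smooth domain, and let $A$ be a compact subset of its interior. Then $\mathrm{int}(E)$ has a complete metric $g'=e^{2\phi}g$ such that*

1. *$\phi=0$ near $A$;*
2. *the sectional curvatures of $g'$ are at most $-e^{-2\phi}$, and lie between two negative constants;*
3. *removing a thin open collar on $\partial E$ leaves a compact domain whose boundary is convex with respect to $g'$.*

*Proof.* Let $s$ be the distance to $\partial E$. Choose $\delta>0$ so that $s$ is smooth on the collar $\{s\le\delta\}$ and this collar misses $A$. There, $B=-\mathrm{Hess}\,s$ is the second fundamental form of the level surfaces of $s$, extended by zero in the normal direction. By reducing $\delta$, we may assume that $\mathrm{tr}\,B>0$ and $\|B\|<1/\delta$ on the collar.

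Let $\chi\colon[0,\delta]\to[0,1]$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ near $\delta$. Define
$$f(s)=\int_s^\delta\frac{\chi(r)}{r}\,dr .$$
Set $\phi=f(s)$ on the collar, and $\phi=0$ elsewhere. Then $f'\le0$, and
$$f''\ge\chi/s^2\ge|f'|/\delta .$$
Near $\partial E$, we have $\phi=-\log s+c_0$ for some constant $c_0$, and so $g'$ is complete.

Let $\Pi$ be a tangent 2-plane with unit normal $\nu$. Its sectional curvature $K'$ in the metric $g'$ is given by
$$e^{2\phi}K'=-1-\mathrm{tr}_\Pi\,\mathrm{Hess}\,\phi-d\phi(\nu)^2. \tag{4}$$
On the collar, $\mathrm{Hess}\,\phi=f''\,ds^2+|f'|B$. Put $a=1-ds(\nu)^2$. Then $B(\nu,\nu)\le a/\delta$, and hence
$$\mathrm{tr}_\Pi\,\mathrm{Hess}\,\phi=af''+|f'|\big(\mathrm{tr}\,B-B(\nu,\nu)\big)\ge a\big(f''-|f'|/\delta\big)\ge0 .$$
So $K'\le-e^{-2\phi}$ everywhere. As $s\to0$, the right-hand side of (4) is $-s^{-2}+O(s^{-1})$, and therefore $K'\to-e^{-2c_0}$ uniformly. This proves the second assertion.

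For small $s$, the principal curvatures of the level surfaces in $g'$ are $e^{-\phi}(\kappa+1/s)$, where $\kappa$ is a principal curvature in $g$. These are positive, which proves the third. $\square$

## 3. The boundary of a convex hull

In this section, we estimate the area of the boundary of the convex hull of an orbit. The method is due to Kleiner [15], and a similar estimate for convex cores appears in the appendix of [1]. We include a proof, since we need a version that is weighted by curvature and that accounts for the orbit itself.

**Proposition 3.1.** *Let $Y$ be a complete simply connected Riemannian 3-manifold, with sectional curvatures between two negative constants. Let $y$ be a point near which the curvature is $-1$. Let $G$ act freely, properly discontinuously and isometrically on $Y$. Let $C$ be the closed convex hull of $Gy$, and suppose that $C/G$ is compact. Let $C_t$ be the closed $t$-neighbourhood of $C$, and let $S_t=\partial C_t/G$. Then*
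$$\limsup_{t\to0}\int_{S_t}|K|\le4\pi\, b_1(G),$$
*where $K$ is the sectional curvature of $Y$ on the tangent planes of $S_t$.*

*Proof.* We may assume that $C\ne Y$. For $t>0$, the set $C_t$ is convex and its boundary is a $C^{1,1}$ surface [22]. The shape operator $\mathsf A$ of this surface is defined wherever the outward unit normal is differentiable, which is almost everywhere. At such a point, $\mathsf A$ is symmetric and positive semi-definite, and it gives the second order Taylor expansion of the surface.

The Gauss equation and the Gauss–Bonnet theorem, which extend to $C^{1,1}$ surfaces by smoothing, give
$$\int_{S_t}|K|=\int_{S_t}\det\mathsf A-2\pi\chi(S_t).$$
Now, $C_t/G$ is a compact 3-manifold with non-empty boundary and fundamental group $G$. So
$$\chi(S_t)=2\chi(C_t/G)\ge2-2b_1(G).$$
It therefore suffices to prove that
$$\limsup_{t\to0}\int_{S_t}\det\mathsf A\le4\pi. \tag{5}$$

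Fix $t_0>0$ so that the curvature is $-1$ on the ball of radius $t_0$ about $y$. For $q\in\partial C_{t_0}$, let $\gamma_q\colon[0,t_0]\to Y$ be the shortest geodesic from $C$ to $q$. For $0<t\le t_0$, the map $r_t(q)=\gamma_q(t)$ induces a bi-Lipschitz homeomorphism $S_{t_0}\to S_t$. Write $S_{t_0}=P\sqcup Q$, where $P$ consists of those points with $\gamma_q(0)\in Gy$.

The set $r_t(P)$ lies in the image of the sphere of radius $t$ about $y$. This sphere touches $\partial C_t$ from the inside, and so $0\le\mathsf A\le(\coth t)I$ almost everywhere on $r_t(P)$. Hence
$$\int_{r_t(P)}\det\mathsf A\le4\pi\sinh^2t\,\coth^2t,$$
which tends to $4\pi$.

We now consider $Q$. Let $q$ be a point at which the normal to $\partial C_{t_0}$ is differentiable. In a parallel frame along $\gamma_q$, the derivative $J(t)$ of $r_t$ at $q$ satisfies the Jacobi equation, with $J(t_0)=I$ and $J'(t_0)=\mathsf A(q)$. So $J$ and $J'$ extend to $[0,t_0]$, with bounds that are independent of $q$. For $t>0$, the shape operator of $\partial C_t$ is defined at $\gamma_q(t)$, and equals $\mathsf A(t)=J'(t)J(t)^{-1}$. By changing variables and applying dominated convergence,
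$$\int_{r_t(Q)}\det\mathsf A=\int_Q\det J'(t)\longrightarrow\int_Q\det J'(0).$$
Thus (5) will follow once we show that $\det J'(0)=0$ at each such point of $Q$.

Suppose, to the contrary, that $J'(0)$ is invertible and that $x=\gamma_q(0)$ does not lie in $Gy$.

*Claim. There is a smooth function $v$, defined near $x$, such that $v(x)=0$, its Hessian is positive definite, and $v\le0$ on $C$.*

The operator $\mathsf A(t)^{-1}=J(t)J'(t)^{-1}$ stays bounded as $t\to0$. So there is some $c>0$ such that $\mathsf A(t)\ge cI$ for all small $t$. Let $T$ be a small smooth surface through $\gamma_q(t)$, orthogonal to $\gamma_q$, whose shape operator at that point is $(c/2)I$. Near $\gamma_q(t)$, the set $C_t$ lies on the inner side of $T$.

The shape operators of the surfaces parallel to $T$ satisfy the Riccati equation along $\gamma_q$. Take $t$ small, in terms of $c$ and the curvature bounds. Then there are no focal points between $\gamma_q(t)$ and $x$, and the parallel surface through $x$ has shape operator at least $(c/4)I$ at $x$.

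Near $x$, let $u$ be the outward normal coordinate from $T$, plus $t$, so that $u(x)=0$. Consider a point of $C$ close to $x$, and move it outwards a distance $t$ along its normal geodesic. The result lies in $C_t$ and is close to $\gamma_q(t)$, and so it is on the inner side of $T$. Hence $u\le0$ on $C$ near $x$. The function $v=u+u^2$, restricted to a small neighbourhood of $x$, proves the claim.

Choose $r>0$ and $\eta>0$ so that the closed ball $D$ of radius $r$ about $x$ misses $Gy$, and so that $v_1=v-\eta\,d(x,\cdot)^2$ is defined and convex on $D$. Let
$$R=\{z\in C\cap D: v_1(z)>-\eta r^2/4\}.$$
This contains $x$. It lies within distance $r/2$ of $x$, since $v\le0$ on $C\cap D$. So $C-R$ is closed and contains $Gy$.

It is also convex. For, a geodesic with endpoints in $C-R$ lies in $C$. If it met $R$, it would contain a subarc in $D$ with $v_1=-\eta r^2/4$ at its endpoints and $v_1>-\eta r^2/4$ in its interior. This is impossible, because $v_1$ is convex.

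Thus $C-R$ is a closed convex proper subset of $C$ that contains $Gy$, which contradicts the definition of $C$. $\square$

## 4. Light subgroups

Fix a point $o\in\mathbb H^3$. The *straight simplex* on a list of points of $\mathbb H^3$ is the radial projection, in the hyperboloid model, of the affine simplex that they span.

By a *labelled complex*, we mean a finite 2-complex $K$ with one vertex, whose 2-cells are attached along edge paths of length three, together with a homomorphism $\pi_1(K)\to\Gamma$. Each oriented edge is thereby labelled by an element of $\Gamma$. There is an associated *straight map* $\sigma\colon K\to N$. It sends an edge labelled $a$ to the projection of the segment from $o$ to $ao$. It sends a 2-cell with consecutive sides labelled $a$ and $b$ to the projection of the straight simplex on $(o,ao,abo)$.

**Proposition 4.1.** *Let $K$ be a labelled complex. If $\sigma(K)$ is light, then*
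$$p(\sigma(K))\le4\pi\, b_1(K).$$

*Proof.* By Lemma 2.3, $\sigma(K)$ has a strictly mean convex envelope. Let $E$ be its component containing $\sigma(K)$. Give $\mathrm{int}(E)$ the metric $g'$ from Lemma 2.4, with $A=\sigma(K)$, and let $Y$ be its universal cover. Let $G$ be the image of $\pi_1(K)$ in $\pi_1(E)$, so that $b_1(G)\le b_1(K)$. Lift $\sigma$ to an equivariant map $\tilde\sigma\colon\tilde K\to Y$. The vertices of $\tilde K$ map onto an orbit $Gy$. Let $C$ be the closed convex hull of this orbit.

*Claim 1. The image of $\tilde\sigma$ lies in $C$.*

The metrics $g$ and $g'$ agree near $\sigma(K)$. So each edge of $\tilde K$ maps onto a geodesic of $Y$ with endpoints in $Gy$. Each 2-cell maps onto a union of geodesics running from one of its corners to the opposite side. The claim follows by convexity.

*Claim 2. The quotient $C/G$ is compact.*

By Lemma 2.4, $\pi_1(E)$ acts cocompactly on a convex subset of $Y$. It is therefore word hyperbolic, and contains no $\mathbb Z\times\mathbb Z$. The manifold $E$ is compact and orientable, and has non-empty boundary. It is irreducible, since $Y$ is diffeomorphic to $\mathbb R^3$. By Thurston's hyperbolisation theorem [20], $\pi_1(E)$ is isomorphic to a convex cocompact Kleinian group of infinite covolume.

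Another theorem of Thurston ([20], Proposition 7.1) states that every finitely generated subgroup of a geometrically finite Kleinian group of infinite covolume is geometrically finite. So $G$ is quasi-convex in $\pi_1(E)$, and hence $Gy$ is quasi-convex in $Y$. In pinched negative curvature, the convex hull of a quasi-convex set lies in a bounded neighbourhood of that set ([7], §2.5). This proves the claim.

We may now apply Proposition 3.1. The area forms of a surface in the two metrics are related by $dA'=e^{2\phi}dA$, and $|K'|\ge e^{-2\phi}$. So, measuring area in the pull-back of the hyperbolic metric $g$, we obtain
$$\limsup_{t\to0}\mathrm{Area}_g(S_t)\le\limsup_{t\to0}\int_{S_t}|K'|\,dA'\le4\pi\, b_1(K).$$

Let $U_t$ be the image of $C_t/G$ under the covering map $Y/G\to\mathrm{int}(E)$. By Claim 1, it contains a neighbourhood of $\sigma(K)$. It lies in $E$, and so it is an envelope of $\sigma(K)$. It is compact and the covering map is open, so its frontier lies in the image of $S_t$. Hence $\mathrm{Per}(U_t)\le\mathrm{Area}_g(S_t)$, which proves the proposition. $\square$

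**Definition.** Let $H$ be a subgroup of $\Gamma$. An *$H$-triangle* is the projection to $N$ of the convex hull of three points of $Ho$, not necessarily distinct. We say that $H$ is *light* if every finite non-empty union of $H$-triangles is light.

The trivial group is light, and so is any subgroup of a light group. The following result allows us to pass to larger groups. Its hypothesis involves the first Betti number of $H$, but not the number of its generators.

**Proposition 4.2.** *Let $H$ be a finitely generated light subgroup of $\Gamma$ such that*
$$4\pi\, b_1(H)+6\pi<w.$$
*Then $\langle H,\gamma\rangle$ is light, for every $\gamma\in\Gamma$.*

*Proof.* Write $L=\langle H,\gamma\rangle$. By Scott's theorem [21], $H$ is finitely presented. So there is a labelled complex whose fundamental group maps isomorphically onto $H$. Its image in $N$ is a finite union of $H$-triangles, and hence is light. Attach a loop labelled $\gamma$, giving a labelled complex $K_0$. Then $b_1(K_0)=b_1(H)+1$, and $\sigma(K_0)$ is light by Lemma 2.2.

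Consider the following move on a labelled complex. Choose two oriented edges, possibly equal, with labels $a$ and $b$. Add a new edge labelled $ab$, and a 2-cell bounded by these three edges. This does not change the homotopy type of the complex, and it adds one triangle to its image.

Let $K_0\subset K_1\subset\dots\subset K_m$ be any sequence of these moves. If $\sigma(K_i)$ is light, then Lemma 2.2 and Proposition 4.1 give
$$p(\sigma(K_{i+1}))\le p(\sigma(K_i))+2\pi\le4\pi\big(b_1(H)+1\big)+2\pi<w.$$
So $\sigma(K_m)$ is light, by induction.

The labels of $K_0$ generate $L$. Hence any element of $L$ can be made to appear as a label, after finitely many moves. Every $L$-triangle is the projection of the convex hull of $\{o,ao,abo\}$, for some $a$ and $b$ in $L$. So any finite union of $L$-triangles lies in $\sigma(K_m)$, for a suitable sequence of moves, and is therefore light. $\square$

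## 5. The level sets of a Morse function

**Theorem 1.2.** *Let $N$ be a closed orientable hyperbolic 3-manifold with volume at least $3$. Let $M$ be a closed connected smooth manifold with a map $\rho\colon M\to N$ that is non-zero on $H_3$. Then*
$$\mathrm{hw}(M)\ge \frac{h(N)\,\mathrm{Vol}(N)}{8\pi}-\frac32 .$$

*Proof.* Suppose not. Then there is a Morse function $f$ on $M$ such that each regular level set $\Sigma$ satisfies
$$4\pi\, b_1(\Sigma)+6\pi<w. \tag{6}$$
Choose regular values $t_0<\dots<t_m$ so that $f(M)\subset(t_0,t_m)$, and so that each slab $W_j=f^{-1}[t_{j-1},t_j]$ contains exactly one critical point. Let $\Sigma_j=f^{-1}(t_j)$. Thus $\Sigma_0$ and $\Sigma_m$ are empty. Triangulate $M$ so that each $\Sigma_j$ and each $W_j$ is a subcomplex.

The homomorphism $\rho_*\colon\pi_1(M)\to\Gamma$ is represented by a cocycle $\alpha$. This assigns an element of $\Gamma$ to each oriented edge, so that $\alpha(yx)=\alpha(xy)^{-1}$, and $\alpha(xy)\alpha(yz)=\alpha(xz)$ for each 2-simplex $xyz$. We may *adjust* $\alpha$ by any $\Gamma$-valued function $u$ on the vertices, replacing $\alpha(xy)$ by $u(x)\alpha(xy)u(y)^{-1}$. This changes the homomorphism only by a conjugation.

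*Claim 1. After adjusting $\alpha$, there are light subgroups $L_1,\dots,L_m$ such that $\alpha$ takes values in $L_j$ on the edges of $W_j$.*

We treat the slabs in order. After dealing with $W_j$, we also require that the values of $\alpha$ on $\Sigma_j$ generate a light group $H_j$ with $b_1(H_j)\le b_1(\Sigma_j)$. This holds when $j=0$, as $H_0$ is trivial.

Suppose that it holds for some $j<m$. The slab $W_{j+1}$ deformation retracts onto $\Sigma_j$ with one cell attached. Choose a spanning forest in the 1-skeleton of $W_{j+1}$, each of whose trees contains exactly one vertex of $\Sigma_j$. There is one exception: if the cell has dimension zero, then one component of $W_{j+1}$ is a ball that misses $\Sigma_j$, and we take a single spanning tree there. Adjust $\alpha$ at the vertices of $W_{j+1}-\Sigma_j$, so that it is trivial on this forest.

Now $\alpha$ is trivial on the exceptional ball, if there is one. Its value on any other edge of $W_{j+1}$ is its holonomy along a path in $W_{j+1}$ with endpoints in $\Sigma_j$. Such a path can be homotoped, relative to its endpoints, into $\Sigma_j$, unless the attached cell has dimension one. In that case, it can be homotoped to a concatenation of paths in $\Sigma_j$ and copies of one fixed path or its reverse. So, in all cases, the values of $\alpha$ on $W_{j+1}$ lie in
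$$L_{j+1}=\langle H_j,\gamma\rangle$$
for a single element $\gamma\in\Gamma$. This group is light, by (6) and Proposition 4.2.

Next, adjust $\alpha$ at the vertices of $\Sigma_{j+1}$, using elements of $L_{j+1}$, so that it is trivial on a spanning tree in each component of $\Sigma_{j+1}$. Its values on $W_{j+1}$ still lie in $L_{j+1}$. The group $H_{j+1}$ is then a subgroup of $L_{j+1}$, and so is light. It is a quotient of the free product of the fundamental groups of the components of $\Sigma_{j+1}$, and so $b_1(H_{j+1})\le b_1(\Sigma_{j+1})$. Neither adjustment affects $W_1\cup\dots\cup W_j$. This proves the claim.

Define $\sigma\colon M\to N$ by sending each simplex $x_0\dots x_k$ to the projection of the straight simplex on
$$\big(o,\ \alpha(x_0x_1)o,\ \dots,\ \alpha(x_0x_k)o\big).$$
The cocycle condition ensures that this is well defined. Since $N$ is aspherical, $\sigma$ is homotopic to $\rho$.

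Let $A_j$ be the image under $\sigma$ of the 2-skeleton of $W_j$. It is a finite union of $L_j$-triangles, and so it is light. By Lemma 2.1, $N-A_j$ has a component $\Omega_j$ with volume more than $V/2$.

*Claim 2. The image of each 3-simplex of $W_j$ is disjoint from $\Omega_j$.*

The frontier of this image lies in $A_j$. Since $\Omega_j$ is connected, it is either disjoint from the image or contained in it. But a straight 3-simplex has volume less than $1.02$, whereas $\mathrm{Vol}(\Omega_j)>3/2$. This proves the claim.

Let $z$ be any simplicial 3-cycle in $M$. Write $z=z_1+\dots+z_m$, where $z_j$ is a chain in $W_j$. The boundary of $z_1+\dots+z_j$ lies in the 2-skeleton of $\Sigma_j$. So, for any point $x$ of $N$ outside the image of this 2-skeleton, the chain $\sigma(z_1+\dots+z_j)$ has a local degree
$$\deg_j(x)\in H_3(N,N-x)\cong\mathbb Q,$$
and this is locally constant in $x$. We set $\deg_0=0$.

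The slab $W_j$ contains both $\Sigma_{j-1}$ and $\Sigma_j$. Hence $\deg_{j-1}$ and $\deg_j$ are both defined and constant on $\Omega_j$. By Claim 2, they are equal there. Also, $\Omega_j$ and $\Omega_{j+1}$ intersect, since each has volume more than $V/2$. It follows by induction that $\deg_j=0$ on $\Omega_j$ for every $j$.

But $\deg_m$ is the coefficient of the fundamental class of $N$ in $\sigma_*[z]$. So $\rho_*[z]=0$ for every 3-cycle $z$, which contradicts our hypothesis. $\square$

## 6. Covers with linear homological width

We use a theorem of Long, Lubotzky and Reid [17]. This states that the fundamental group of a closed orientable hyperbolic 3-manifold $N$ has Property $(\tau)$ with respect to some cofinal family of finite index normal subgroups. In particular, $N$ has a sequence of finite covers whose degrees tend to infinity and whose Cheeger constants are bounded away from zero.

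**Theorem 1.3.** *Let $M$ be a closed connected smooth manifold. Suppose that some finite cover of $M$ has a map to a closed hyperbolic 3-manifold that is non-zero on $H_3$. Then $M$ has finite covers $M_i$, with degrees $d_i\to\infty$, such that $\inf_i \mathrm{hw}(M_i)/d_i>0$.*

*Proof.* Let $M'\to M$ be the given cover, with degree $e$, and let $\rho\colon M'\to N$ be the given map. Note that $N$ is orientable, as $H_3(N)\ne0$. Let $N_i\to N$ be covers with degrees $n_i\to\infty$ and with $h(N_i)\ge h_0>0$. Let $M_i\to M'$ be a component of the pull-back of $N_i\to N$. Its degree over $M$ satisfies $d_i\le en_i$, and $\rho$ lifts to a map $\rho_i\colon M_i\to N_i$.

By transfer, $H_3(M_i)\to H_3(M')$ is surjective. So the composition $M_i\to M'\to N$ is non-zero on $H_3$, and therefore so is $\rho_i$. For all large $i$, Theorem 1.2 gives
$$\mathrm{hw}(M_i)\ge\frac{h_0\,n_i\,\mathrm{Vol}(N)}{8\pi}-\frac32\ge\frac{h_0\,\mathrm{Vol}(N)}{16\pi e}\,d_i .$$
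The first of these inequalities shows that $\mathrm{hw}(M_i)\to\infty$, and so $d_i\to\infty$ by (1). Discarding finitely many terms completes the proof. $\square$

*Proof of Theorem 1.1.* Diagonalise the quadratic form that defines $M$, and restrict it to a coordinate subspace of signature $(3,1)$. This subspace determines a totally geodesic copy of $\mathbb H^3$ in $\mathbb H^n$. Its stabiliser in $\pi_1(M)$ acts on it freely, as an arithmetic lattice. The action is cocompact, since $\pi_1(M)$ has no parabolic elements. So this stabiliser is geometrically finite, and is the fundamental group of a closed hyperbolic 3-manifold.

Bergeron, Haglund and Wise [6] proved that arithmetic hyperbolic lattices of simplest type virtually retract onto their geometrically finite subgroups. Hence there is a finite cover $M'\to M$ and a retraction $\pi_1(M')\to\Lambda$, where $\Lambda$ has finite index in the stabiliser. By replacing $\Lambda$ with a subgroup of index at most two, and $\pi_1(M')$ with its inverse image, we may assume that $N=\mathbb H^3/\Lambda$ is orientable.

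Since $M'$ and $N$ are aspherical, the inclusion and the retraction are induced by maps $N\to M'\to N$ whose composition is homotopic to the identity. So $M'\to N$ is non-zero on $H_3$. The result now follows from Theorem 1.3, as $\mathrm{Vol}(M_i)=d_i\,\mathrm{Vol}(M)$. $\square$

Arithmeticity was used only to find the retraction. Haglund and Wise [14] showed that quasi-convex subgroups of compact special hyperbolic groups are virtual retracts. So Theorem 1.1 also holds for any closed hyperbolic manifold that has virtually compact special fundamental group and contains an immersed closed totally geodesic 3-manifold.

*Proof of Corollary 1.4.* Set $M_0=M$, and suppose that $M_{i-1}$ has been chosen. By residual finiteness, it has a finite cover $M'$ with injectivity radius at least $i$. This is again arithmetic of simplest type. By Theorem 1.1, there is some $c_i>0$ such that $M'$ has finite covers, of arbitrarily large degree $d$ over $M$, with homological width at least $c_id$. Let $M_i$ be one of these with $\omega(d)\ge1/c_i$. Its injectivity radius is at least $i$, and $\mathrm{hw}(M_i)\ge d_i/\omega(d_i)$. $\square$
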